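\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\parskip0.2cm

\title[Formal Nambu structures]{Formal Nambu structures and integrable 1-forms without smooth or analytic versions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dufour and Zhitomirskii reduced integrable 1-forms with a non-zero linear part to dimension two by a formal computation, and asked whether the result has smooth or analytic versions. Behind this lies a more basic question: does a formal solution of $\omega\wedge d\omega=0$, or of Jacobi's identity, always come from an actual solution?

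We show that it does not. Artin's approximation theorem and Borel's lemma both fail for Poisson and Nambu structures.

We construct a formal integrable 1-form on $\C^3$ whose 6-jet is the jet of no analytic integrable 1-form, and a formal Poisson structure on $\R^4$ with a finite jet which is the jet of no smooth Poisson structure. On every 3-manifold we also construct a formal deformation of a Poisson structure which is tangent to no smooth deformation.
\end{abstract}

\maketitle

\section{Generalities}

Let $\Lambda$ be an $r$-vector field on an $n$-dimensional manifold, and put
$$\{f_1,\dots,f_r\}=\Lambda(df_1,\dots,df_r).$$
Following Takhtajan \cite{T}, one calls $\Lambda$ a {\bf Nambu tensor of order} $r$ if it is preserved by all its Hamiltonian vector fields $\{f_1,\dots,f_{r-1},\cdot\,\}$. For $r=2$ these are the Poisson tensors. For $r=n-1$, contraction with a volume form identifies them with the {\bf integrable 1-forms}, the solutions of $\omega\wedge d\omega=0$. In particular, in dimension 3, Poisson structures and integrable 1-forms are the same objects. All this makes sense for formal, analytic or $C^k$ tensors.

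We will use two standard facts (see \cite{T,DZ}).
\begin{itemize}
\item[(N1)] If $X_1,\dots,X_r$ commute, then $fX_1\wedge\dots\wedge X_r$ is a Nambu tensor for every $f$. Thus the dual of a decomposable integrable $(n-r)$-form is a Nambu tensor. This is an algebraic identity, valid also over the fraction field of the ring of formal series.
\item[(N2)] If $\Lambda$ is a Nambu tensor, then $(f,h)\mapsto\{f,h,t_1,\dots,t_{r-2}\}$ is a Poisson bracket, for which the functions $t_j$ are Casimirs.
\end{itemize}

The singularities of these structures are usually studied on Taylor series first. The following result is typical.

\begin{theorem}[Dufour--Zhitomirskii \cite{DZ}]\label{DZ}
An integrable 1-form with a non-zero 1-jet can be written formally as $u\,\phi^*\eta$, where $u$ is a unit, $\phi$ is a map to the plane and $\eta$ is a 1-form on the plane.
\end{theorem}

The analytic version, asked for in \cite{DZ}, was proved by Loray \cite{L}. The formal method leaves open whether the objects it describes exist at all. There are three natural forms of this question.
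\begin{itemize}
\item[(A)] Is every finite jet of a formal Nambu tensor the jet of an analytic one?
\item[(B)] Is every formal Nambu tensor on $\R^n$ the Taylor series of a smooth one?
\item[(C)] Is every formal Poisson tensor $\sum t^jP_j$ with smooth coefficients $P_j$ the Taylor series in $t$ of a smooth family of Poisson tensors?
\end{itemize}
For analytic equations without derivatives, (A) and (B) hold by the theorems of Artin \cite{Ar} and Tougeron \cite{To}. They hold trivially for $r=1$ and $r=n$, where there is no equation. They hold for the forms of Theorem \ref{DZ}, since $u$, $\phi$ and $\eta$ can be truncated or summed independently. For the same reason they hold when $\omega=u\,df$, which is the case if the singular set has codimension at least 3 (Malgrange \cite{Ma}). Question (C) matters for deformation quantization, because star products are classified by formal Poisson tensors \cite{K}. To our knowledge it goes back to Weinstein; see \cite{CW} for the context.

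We will answer all three questions in the negative.
\begin{itemize}
\item (A) fails for every $2\le r\le n-1$, in particular for integrable 1-forms in dimension 3 (Theorems \ref{analytic} and \ref{nambu}).
\item (B) fails for every $2\le r\le n-2$, in particular for Poisson structures in every dimension $n\ge4$. It fails already for a finite jet (Theorem \ref{nambu}).
\item (C) fails on every 3-manifold, already at first order in $t$ (Theorem \ref{deformation}).
\end{itemize}
The case $r=n-1$ of (B) is not settled here.

We know of no earlier counterexample to (A), (B) or (C). The classical failures of the formal method, such as the divergent normalizations of Martinet and Ramis \cite{MR} or Moussu's smooth forms without first integral \cite{Mo}, concern a structure which exists but cannot be brought to its formal normal form. Here the structure itself is missing. The idea is the same in all our examples. At a degenerate singular point, a finite jet determines an algebraic foliation on an exceptional divisor \emph{exactly}. We join two such foliations which are equivalent formally, but not actually.

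\section{The Stokes phenomenon}

Fix $\lambda,c\in\C$ and put
$$h(g)=\frac1{g-\lambda}-\frac cg .$$
The equations $dy+y\,dg=0$ and $dy+(y+h(g))\,dg=0$ are formally equivalent along $g=\infty$. They are distinguished by a Stokes multiplier, equal to $2\pi i(e^\lambda-c)$, which is the simplest of the invariants of \cite{MR}. Invariants of this kind are known to survive differentiable conjugacies \cite{AR}. We need the following elementary version of this fact.

For $R$ large and $d\ge0$, let
$$N=\{(s,\theta,g,u)\in[-1,1]\times\R\times\C\times\R^d:\ |g|\ge R,\ |u|\le1\},$$
and write $y=e^{i\theta}$.

\begin{lemma}\label{stokes}
Let $X,Y$ be $C^1$ vector fields on $N$ with $X(s)=Y(\theta)=1$ and $X(\theta)=Y(s)=0$. Suppose that:
\begin{enumerate}
\item $X(g)$ and $X(u)$ are $O(1/|g|)$, uniformly on $N$;
\item $Y(g)=-i$ on $s=-1$, while $Y(g)=-iy/(y+h(g))$ and $Y(u)=0$ on $s=1$;
\item $[X,Y]=0$ along the orbits of $X$ issued from the points where $s=1$, $u=0$ and $|g|$ is large.
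\end{enumerate}
Then $c=e^\lambda$.
\end{lemma}

\begin{proof}
For $\Re g>|\lambda|+1$ define, by integration along the imaginary axis,
$$\phi_\pm(g)=\int_{\pm i\infty}^0e^th(g+t)\,dt=h(g)-\int_{\pm i\infty}^0e^th'(g+t)\,dt .$$
These functions are holomorphic and satisfy $\phi_\pm'+\phi_\pm=h$. Since $h'(g)=O(|g|^{-2})$, we have $\phi_\pm=O(1/\Re g)$, and $\phi_\pm\to0$ when $\Im g\to\pm\infty$. The residue theorem gives
$$e^g(\phi_--\phi_+)=2\pi i(e^\lambda-c).$$

On $s=1$ the functions $I_\pm=e^g(y+\phi_\pm(g))$ are first integrals of $Y$. Consider the orbit $\theta\mapsto g(\theta)$ through a point with $\theta=0$, $u=0$ and $\Re g$ large. As $\log|I_+|=\Re g+O(1/\Re g)$, the function $\Re g(\theta)$ stays within distance 1 of its initial value, and the orbit is defined for all $\theta$. Moreover $\Im g(\theta)\to\mp\infty$ when $\theta\to\pm\infty$. Hence
$$\lim_{\theta\to-\infty}\Re g(\theta)=\log|I_+|,\qquad \lim_{\theta\to+\infty}\Re g(\theta)=\log|I_-|.$$

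By (1), the flow of $X$ carries this orbit to a curve $\tilde g(\theta)$ in $s=-1$, with $\tilde g-g=O(1/|g|)$. By (3), this curve is an orbit of $Y$. By (2), $\Re\tilde g$ is constant. So the two limits above are equal, that is,
$$|I_+|=|I_++2\pi i(e^\lambda-c)|.$$
When the initial point varies, $I_+$ fills an open subset of $\C$. Therefore $c=e^\lambda$.
\end{proof}

\section{Integrable 1-forms without analytic version}

Put $\rho=\sqrt{1+\lambda x}$ and
$$A_\lambda(x)=\sum_{j\ge0}(-1)^j\bigl(\tfrac12\bigr)_j\Bigl(1+\lambda+\dots+\frac{\lambda^j}{j!}\Bigr)x^j,$$
where $(\frac12)_j=\frac12\cdot\frac32\cdots(j-\frac12)$. A comparison of coefficients shows that
\begin{equation}\label{ode}
x^2A_\lambda'+\Bigl(1+\frac x2\Bigr)A_\lambda=\frac1\rho .
\end{equation}
In the variables $x,s,y$ we define
$$g=\frac{s^2-1}x,\qquad
\alpha_\lambda=\frac{d(s-\rho)}{s-\rho}-\frac{dx}{2x}+A_\lambda(x)\Bigl(ds-\frac{s\,dx}{2x}\Bigr),$$
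$$\Theta=dy+y\,dg+\alpha_\lambda-c\,\alpha_0 .$$
Finally we substitute $s=z/x$, $y=w/x$ and clear the denominators:
$$\omega_{\lambda,c}=x^5(z-x)(z-x\rho)\,\Theta .$$
This is a 1-form with coefficients in $\Q[\lambda,c][[x,z,w]]$.

\begin{theorem}\label{analytic}
The formal 1-form $\omega_{\lambda,c}$ on $(\C^3,0)$ is integrable. If $c=e^\lambda$, it converges. If $c\ne e^\lambda$, no analytic integrable 1-form has the same 8-jet.
\end{theorem}

We first describe $\Theta$ in the coordinates $(s,y,g)$, in which $x=(s^2-1)/g$. The planes $s=\pm1$ of this chart are then contracted to the origin of $\C^3$. Let $\Theta_k$ be the form obtained from $\Theta$ by truncating $A_\lambda$ and $A_0$ at degree $k\ge1$.

\begin{lemma}\label{chart}
For $|s|<2$ and $|g|$ large we have
$$s-\rho=(s-1)E,\qquad \Theta_k=dy+(y+b)\,dg+a\,ds ,$$
where $E-1$, $a$, $b$ are holomorphic functions of $(s,1/g)$ which vanish for $1/g=0$. Moreover $b=h(g)$ on $s=1$, and $b=0$ on $s=-1$.
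\end{lemma}

\begin{proof}
From $\rho-1=\lambda x/(1+\rho)$ we get
$$E=1-\frac{\lambda(s+1)}{g(1+\rho)} .$$
So $E=1-\lambda/g$ on $s=1$, and $E=1$ on $s=-1$. Write $A_\lambda=1+xB_\lambda(x)$. Using $dx/x=2s\,ds/(s^2-1)-dg/g$, we find
$$\alpha_\lambda=\frac{1+s}2\,\frac{dg}g+\frac{dE}E+B_\lambda(x)\Bigl(x\,ds-\frac s2\,dx\Bigr).$$
After truncation, the coefficients of $ds$ and $dg$ are holomorphic in $(s,1/g)$ and vanish for $1/g=0$. The restriction to $s=1$ is $dg/(g-\lambda)$, and the restriction to $s=-1$ is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Put $\sigma=s/\sqrt x$, $\tau=\rho/\sqrt x$ and $G=\sqrt x\,A_\lambda$. Then
$$g-\lambda=\sigma^2-\tau^2,\qquad \alpha_\lambda=\frac{d(\sigma-\tau)}{\sigma-\tau}+G\,d\sigma .$$
Since $2\tau\,d\tau=-dx/x^2$, we obtain
\begin{align*}
d\alpha_\lambda+dg\wedge\alpha_\lambda&=(dG+2\,d\tau-2\tau G\,d\tau)\wedge d\sigma\\
&=x^{-3/2}\Bigl(x^2A_\lambda'+\frac x2A_\lambda-\frac1\rho+A_\lambda\Bigr)dx\wedge d\sigma,
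\end{align*}
which is zero by (\ref{ode}). Hence
\begin{equation}\label{closed}
d\Theta=-dg\wedge\Theta ,
\end{equation}
and $\omega_{\lambda,c}$ is integrable.

The series $A_\lambda$ and $A_0$ enter only through $A_\lambda-cA_0$. For $c=e^\lambda$ the coefficient of $x^j$ in this series is $O(|\lambda|^{j+1})$, so $\omega_{\lambda,c}$ converges.

Now let $\omega$ be an analytic integrable 1-form with the same 8-jet as $\omega_{\lambda,c}$. The coefficients of $\omega-x^5(z-x)(z-x\rho)\Theta_8$ vanish to order 9 at the origin. In the chart $(x,s,y)$ this difference is therefore
$$x^9(f_1\,dx+xf_2\,ds+xf_3\,dy),$$
with $f_j$ holomorphic for $|s|,|y|<2$ and $x$ small. Since $x^5(z-x)(z-x\rho)=x^7(s-1)^2E$, we get
\begin{equation}\label{error}
\frac{\omega}{x^7(s-1)^2E}=\Theta_8+\frac{(s+1)^2}{g^2E}\,(f_1\,dx+xf_2\,ds+xf_3\,dy).
\end{equation}
The last term restricts to zero on $s=\pm1$, because $x$ vanishes there. By Lemma \ref{chart}, the integrable form (\ref{error}) can be written
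$$(1+b_1)\,dy+(y+b_2)\,dg+b_3\,ds ,$$
where the $b_j$ are holomorphic in $(s,y,1/g)$ and are $O(1/g)$. It restricts to $dy+(y+h)\,dg$ on $s=1$ and to $dy+y\,dg$ on $s=-1$. Its kernel contains the vector fields
$$X=\partial_s-\frac{b_3}{y+b_2}\,\partial_g,\qquad Y=\partial_\theta-\frac{iy(1+b_1)}{y+b_2}\,\partial_g\qquad(y=e^{i\theta}),$$
which commute by integrability. Taking $s$ and $\theta$ real, we can apply Lemma \ref{stokes} with $d=0$. It gives $c=e^\lambda$.
\end{proof}

Theorem \ref{analytic} has two consequences for jets.

\begin{theorem}\label{jets}
{\rm 1)} For $n\ge3$ and $k\ge8$, the set of $k$-jets of analytic integrable 1-forms on $(\C^n,0)$ is neither constructible nor semi-algebraic.

{\rm 2)} There is a $C^\infty$ integrable 1-form on $\R^3$ whose 6-jet at $0$ is the jet of no analytic integrable 1-form.
\end{theorem}

\begin{proof}
1) Consider $\omega_{\lambda,c}$ as a form on $\C^n$. Integrability is preserved by restriction to $\C^3$. So the inverse image of our set under the polynomial map $(\lambda,c)\mapsto j^k\omega_{\lambda,c}$ is the graph of the complex exponential.

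2) For $\lambda=c=0$ one factor $z-x$ is superfluous. We use the form $x^5(z-x)\Theta$, which equals
\begin{multline*}
(z-x)\Bigl[w\bigl(2xz\,dz+(x^2-3z^2)\,dx\bigr)+x^3(x\,dw-w\,dx)\\
+x^3A(x)\bigl(x\,dz-\tfrac32z\,dx\bigr)\Bigr]+x^5dz+\tfrac12x^4(x-3z)\,dx
\end{multline*}
with $A=A_0$. If $\omega$ is analytic with the same 6-jet, then (\ref{error}) holds with $x^6(s-1)$ in the denominator and $(s+1)/g$ as the factor of the last term. The rest of the argument is unchanged, so $\omega$ is not integrable.

On the other hand the form above is integrable for every solution $A$ of (\ref{ode}) with $\rho=1$. A smooth solution on $\R$ is
$$A(x)=\Re\int_0^{e^{i\pi/4}\infty}e^{-t}(1+tx)^{-1/2}\,dt .$$
Indeed $|1+tx|\ge1/\sqrt2$ on the ray of integration, and (\ref{ode}) follows by an integration by parts. The Taylor series of $A$ is $A_0$.
\end{proof}

\section{Nambu tensors without smooth version}

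Lemma \ref{stokes} assumes no analyticity. This allows us to reach the smooth category as soon as there is room for the real and imaginary parts of $g$.

\begin{theorem}\label{nambu}
Let $r\ge2$. In each of the two cases below there are an integer $k$ and a family $\Lambda_{\lambda,c}$ of formal Nambu tensors of order $r$, convergent for $c=e^\lambda$, with the following property for $c\ne e^\lambda$.

{\rm 1)} On $\C^n$, with $n\ge r+1$: no holomorphic Nambu tensor has the same $k$-jet as $\Lambda_{\lambda,c}$.

{\rm 2)} On $\R^n$, with $n\ge r+2$: no Nambu tensor of class $C^k$ has the same $k$-jet as $\Lambda_{\lambda,c}$.
\end{theorem}

For $r=2$ the statement excludes Poisson structures of every rank, although our formal tensors have rank 2. The proof takes up the rest of this section.

\noindent{\sl Construction.} We start with $r=2$. In the complex case, take coordinates $(x,z,w,v)\in\C^3\times\C^{n-3}$ and put
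$$s=\frac zx,\quad y=\frac wx,\quad u=\frac vx,$$
$$\Xi=\Theta\wedge du_1\wedge\dots\wedge du_{n-3},\quad F=x^M(s-1)(s-\rho).$$
In the real case, take $(x,w,v)\in\C^2\times\R^{n-4}=\R^n$ and put
$$s=\frac{|w|^2}{|x|^2}-2,\quad y=\frac w{\bar w},\quad u=\frac v{|x|^2},$$
$$\Xi=i\,\Theta\wedge\bar\Theta\wedge du_1\wedge\dots\wedge du_{n-4},\quad F=|xw|^{2M}\,|(s-1)(s-\rho)|^2 .$$
For $M$ large, depending only on $n$, the form $F\Xi$ is a polynomial in $A_\lambda-cA_0$ (and in its conjugate, in the real case) whose coefficients are analytic $(n-2)$-forms. By (\ref{closed}) and (N1), the formula
$$\{f_1,f_2\}\,\mathrm{vol}=df_1\wedge df_2\wedge F\Xi$$
defines a formal Poisson tensor $\hat P$, which converges for $c=e^\lambda$.

For $r>2$ we add variables $t_1,\dots,t_{r-2}$ and take $\hat P\wedge\partial_{t_1}\wedge\dots\wedge\partial_{t_{r-2}}$. By (N2), a Nambu tensor with the same $k$-jet induces on $t=0$ a Poisson tensor with the same $k$-jet as $\hat P$. So it is enough to treat $r=2$.

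Let then $P$ be a Poisson tensor, holomorphic or $C^k$, with the same $k$-jet as $\hat P$. We show that $c=e^\lambda$ if $k$ is large.

\noindent{\sl Passage to $N$.} Define a map $\Psi$ on $N$ by $x=(s^2-1)/g$ and
\begin{align*}
&z=sx,\quad w=e^{i\theta}x,\quad v=xu&&\text{(complex case)},\\
&w=|x|\sqrt{s+2}\;e^{i\theta/2},\quad v=|x|^2u&&\text{(real case)}.
\end{align*}
It has bounded first derivatives, and $|\Psi|=O(|x|)$. For $|s|<1$ the functions $s,\theta,g,u$ are local coordinates near the image, holomorphic in the complex case. We write all tensors in these coordinates.

Below, $m$ denotes various exponents which depend only on $n$. The implied constants and $R$ may depend on everything else. The first and second derivatives of $s,\theta,g,u$ with respect to the original coordinates are $O(|x|^{-m})$ on $\Psi(N)$. Indeed they are rational functions with monomial denominators in $x,\bar x,w,\bar w$, and $|w|$ is comparable to $|x|$.

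Let $P_k$ be the analytic bivector obtained by using $\Theta_k$ instead of $\Theta$. It has the same $k$-jet as $P$. So the components of $P-P_k$ and their first derivatives are $O(|x|^{k-m})$, while those of $P_k$ are $O(|x|^{-m})$. By Lemma \ref{chart}, $P_k=\mu_kX_k\wedge Y_k$, where
$$X_k(s)=Y_k(\theta)=1,\qquad X_k(g)=-\frac a{y+b},\qquad Y_k(g)=-\frac{iy}{y+b},$$
and the other components are zero. Up to a constant, $\mu_k$ is $F(y+b)$ in the complex case, or $F|y+b|^2$ in the real case, divided by the Jacobian of $\Psi$. This Jacobian is bounded, and $|x|=O(|s-1|)$. Therefore $1/\mu_k=O(|x|^{-m})$.

For $k$ large, $\mu=P(ds,d\theta)$ satisfies the same estimate. We can then define, for $|s|<1$,
$$X(f)=\frac{P(df,d\theta)}\mu,\qquad Y(f)=\frac{P(ds,df)}\mu,\qquad V=P-\mu X\wedge Y .$$
The bivector $V$ annihilates $ds$ and $d\theta$. The tensors $X-X_k$, $Y-Y_k$, $V$ and their first derivatives are $O(|x|^{k-m})$. We fix $k>m$. Since $|x|=(1-s^2)/|g|$, these three tensors extend by zero to $s=\pm1$ as $C^1$ tensors, and they are $O(1/|g|)$. Thus $X$ and $Y$ satisfy conditions (1) and (2) of Lemma \ref{stokes}.

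\noindent{\sl Use of Jacobi's identity.} It remains to check condition (3). We use two of Vorobjev's coupling equations \cite{V}:
\begin{equation}\label{coupling}
\mu^2\,[X,Y](f)=V(d\mu,df),\qquad L_XV=0 .
\end{equation}
The first is Jacobi's identity for $s,\theta,f$. For the second, note that the Hamiltonian field $\mu X$ preserves $P$. This gives $\mu L_XV+X\wedge W=0$ for some vector field $W$. As $L_XV$ annihilates $ds$ and $X(s)=1$, the field $W$ is proportional to $X$, and so $L_XV=0$.

Along an orbit of $X$, the equation $L_XV=0$ is a linear differential equation for the components of $V$, with coefficients continuous up to $s=\pm1$. Since $V=0$ on $s=1$, it vanishes along all the orbits issued from $s=1$. By (\ref{coupling}), so does $[X,Y]$. Lemma \ref{stokes} now gives $c=e^\lambda$, and Theorem \ref{nambu} is proved. \qed

\begin{remark}
The Taylor coefficients of $\hat P$ are polynomials in the real and imaginary parts of $\lambda$ and $c$. So, for $n\ge4$ and $k$ large, the set of $k$-jets of smooth Poisson structures on $\R^n$ is not semi-algebraic either.
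\end{remark}

\section{Deformations of integrable 1-forms}

We now turn to question (C). A smooth family means a tensor which is smooth jointly in the point and in $t\in[0,\varepsilon)$.

\begin{theorem}\label{deformation}
On every 3-manifold there is a formal Poisson tensor $\sum_{j\ge0}t^jP_j$, whose coefficients are smooth and supported in one compact set, such that no smooth family of Poisson tensors is equal to $P_0+tP_1+O(t^2)$.
\end{theorem}

It is enough to construct the example with integrable 1-forms of compact support in $\R^3$. It will consist of two stable homogeneous singularities, joined by an arc of Kupka points \cite{Ku}. We need three lemmas.

\noindent{\sl Resonant saddles.} Let $\eta=i_v(dx\wedge dy)$ be a 1-form on the plane. We call a zero of $\eta$ a {\bf saddle} if the linear part of $v$ has a positive eigenvalue with an eigenvector $(1,*)$ and a negative eigenvalue with an eigenvector $(*,1)$. In this basis, and after division by a constant,
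$$\eta=y\,dx+\nu x\,dy+\cdots ,$$
where $\nu>0$ is called the {\bf ratio}.

Suppose that $\nu=p/q$ in lowest terms, and put $e=p+q$. The linear part of $v$ acts diagonally on monomials and kills only the powers of $U=x^qy^p$. So there are a unique polynomial $F$ and a unique number $\ell(\eta)$ such that $F-U$ consists of monomials of degrees $e+1,\dots,2e$ other than $U^2$, and
$$v(F)=\ell(\eta)\,U^2+O(2e+1).$$
Here $O(j)$ means vanishing to order $j$. The number $\ell(\eta)$ is a polynomial with rational coefficients in the higher Taylor coefficients of $\eta$. We write $\eta^\sigma=-\sigma^*\eta$, where $\sigma(x,y)=(-x,y)$.

\begin{lemma}\label{resonance}
{\rm 1)} The condition $\ell(\eta)=0$ is invariant under diffeomorphisms which preserve the ratio.

{\rm 2)} We have $\ell(\eta^\sigma)=(-1)^q\ell(\eta)$.

{\rm 3)} For each $p/q$ there is a form $\eta=y\,dx+(p/q)x\,dy+\cdots$ of degree 3 with $\ell(\eta)\ne0$.
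\end{lemma}

\begin{proof}
The condition $\ell(\eta)=0$ means that some function $F$ of order exactly $e$ satisfies $\eta\wedge dF=O(2e+1)$. This proves 1). For 2), replace $F$ by $(-1)^qF\circ\sigma$.

For 3), put $H=U\exp(q(x+y))$ and
$$\eta_\epsilon=xy\Bigl(\frac{dH}{qH}+\epsilon\,x\,dy\Bigr)=y(1+x)\,dx+x\Bigl(\frac pq+y+\epsilon xy\Bigr)dy .$$
Suppose that $\ell(\eta_\epsilon)=0$ for all $\epsilon$. The corresponding $F_\epsilon$ is polynomial in $\epsilon$, and $H-F_0$ is a multiple of $U^2$ up to $O(2e+1)$. Hence $\tilde F=F_\epsilon+H-F_0=H+\epsilon K+\cdots$ satisfies $\eta_\epsilon\wedge d\tilde F=O(2e+1)$. Take the coefficient of $\epsilon$ and divide by $xyH^2$:
$$\frac{dH\wedge dK}{qH^3}+d\Bigl(\frac{x\,dy}H\Bigr)-\frac{dx\wedge dy}H=\frac{O(2e+1)}{U^2}\,\frac{dx\wedge dy}{xy}.$$
Compare the coefficients of $dx\wedge dy/(xy)$. They are zero on the right, and also for the first two terms, which are exact. For $dx\wedge dy/H$ we get the coefficient of $x^{q-1}y^{p-1}$ in $\exp(-q(x+y))$, which is not zero. This is a contradiction.
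\end{proof}

\noindent{\sl Stable singularities.} Let $\mathcal R$ be the radial vector field of $\R^3$. Let $\mathcal H$ be the space of 1-forms $\Omega$ with homogeneous coefficients of degree 4 such that $\Omega(\mathcal R)=0$. They are all integrable. We identify $\Omega$ with its restriction $\eta$ to $z=1$, so that $\Omega=z^5\eta(x/z,y/z)$, the last factor denoting a pull-back. In this way $\mathcal H$ contains all the planar forms of degree at most 3.

\begin{definition}
A form $\Omega\in\mathcal H$ is {\bf regular} if $d\Omega$ vanishes only at the origin of $\C^3$, and if no homogeneous polynomial $f\neq 0$ of degree 5 satisfies $f\,d\Omega=df\wedge\Omega$.
\end{definition}

Results like the next one are due to Camacho and Lins Neto \cite{CL}; see also Dufour and Wade \cite{DW}. We prove the version that we need.

\begin{lemma}\label{stable}
Let $\omega_t$ be a smooth family of integrable 1-forms near $0\in\R^3$, with $\omega_0=\Omega$ regular. There is a smooth curve $o(t)$, with $o(0)=0$, such that for small $t$ the 3-jet of $\omega_t$ at $o(t)$ is zero and its part of degree 4 belongs to $\mathcal H$. If the 3-jet of $\partial_t\omega_t|_{t=0}$ at $0$ is zero, then $o(t)=O(t^2)$.
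\end{lemma}

\begin{proof}
On 1-forms of degree at most 3, consider the operator $T\beta=\beta\wedge d\Omega+\Omega\wedge d\beta$. Let $\beta\in\ker T$ be homogeneous of degree $j$. Put $f=\beta(\mathcal R)$ and $\gamma=(4-j)\beta+df$. Since $\gamma(\mathcal R)=5f$, the form $\gamma$ determines $\beta$. By Euler's formula,
$$i_{\mathcal R}(\gamma\wedge d\Omega)=5(f\,d\Omega-\gamma\wedge\Omega)=5\,i_{\mathcal R}T\beta=0 ,$$
so $\gamma\wedge d\Omega=0$. The coefficients of $d\Omega$ are a regular sequence of cubics, and their syzygies are generated by the three Koszul relations. Hence $\gamma=0$ if $j<3$, and $\gamma$ lies in a space of dimension 3 if $j=3$. On the other hand $\ker T$ contains the derivatives $L_\xi\Omega$ along constant fields $\xi$. These are non-zero for $\xi\ne0$, because the zero of $d\Omega$ is isolated. So they fill $\ker T$.

Let $J(t,o)$ be the 3-jet of $\omega_t$ at the point $o$, and let $\Pi$ be a projection onto $\ker T$. The derivative of $J$ with respect to $o$ at $(0,0)$ is $\xi\mapsto L_\xi\Omega$. By the implicit function theorem, $\Pi J=0$ defines a smooth curve $o(t)$, which is $O(t^2)$ under the additional hypothesis.

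Expand $\omega_t\wedge d\omega_t=0$ at $o(t)$ and keep the degrees $3$ to $6$. Each term contains a component of $J$, and the Taylor coefficients of $\omega_t$ differ from those of $\Omega$ by $O(t)$. Therefore $|TJ|\le Ct\,|J|$. Since $T$ is injective on $\ker\Pi$, we get $J=0$ for small $t$.

The part $\Omega_t$ of degree 4 is then integrable. Contracting its integrability condition with $\mathcal R$,we see that $f=\Omega_t(\mathcal R)$ satisfies $f\,d\Omega_t=df\wedge\Omega_t$. For small $t$ this linear equation has only the zero solution, since this is so for $t=0$.
\end{proof}

\noindent{\sl Choice of the saddle.} Consider the elements of $\mathcal H$ of the form
$$\eta_\nu=y\,dx+\nu x\,dy+\zeta,\qquad \zeta=O(2).$$
Regularity is a Zariski open condition on $(\nu,\zeta)$, defined over $\Q$. It is not empty. Indeed Jouanolou's foliation of degree 3, for which $d\Omega$ is dual to $y^3\partial_x+z^3\partial_y+x^3\partial_z$, has no invariant algebraic curve \cite{J}. So it is regular, and it has a singular point with distinct non-zero eigenvalues, which we can put in the above form over $\C$.

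We fix a real $\zeta$ whose coordinates, in a rational basis, are algebraically independent over $\Q$. Then $\eta_\nu$ is regular for all but finitely many $\nu$. By Lemma \ref{resonance}, $\ell(\eta_{p/q})\ne0$ for every positive rational $p/q$. So there is $\delta_{p/q}>0$ with the following property:
\begin{itemize}
\item[$(*)$] if $\eta\in\mathcal H$ is within distance $\delta_{p/q}$ of $\eta_{p/q}$, and its saddle near $0$ has ratio $p/q$, then $\ell(\eta)$ has the sign of $\ell(\eta_{p/q})$.
\end{itemize}
We now argue as Cremer did for non-linearizable fixed points. By Baire's theorem there is an irrational $\nu_0>1$, with $\eta_{\nu_0}$ regular, which is the limit of a sequence of fractions $p/q$ such that
\begin{equation}\label{liouville}
q\ \text{is odd},\qquad 0<\frac pq-\nu_0<\delta_{p/q}.
\end{equation}

In the next lemma, a formal family is a formal series in $t$ whose coefficients are smooth on one and the same disc.

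\begin{lemma}\label{linear}
There are formal families of local diffeomorphisms $\Psi_t$ of $(\R^2,0)$, tangent to the identity, and of functions $f_t$, with $f_t(0)=1$, such that
$$\Psi_t^*\eta_{\nu_0+t}=f_t\,\eta^\sigma_{\nu_0+t}.$$
\end{lemma}

\begin{proof}
It is enough to linearize the vector field $v_t$ of $\eta_{\nu_0+t}$ by a formal family $\Phi_t$ tangent to the identity. Indeed $\sigma\Phi_t\sigma$ then linearizes the vector field of $\eta^\sigma_{\nu_0+t}$, which has the same linear part, and $f_t$ is a Jacobian determinant.

As $\nu_0$ is irrational, Sternberg's theorem \cite{S} reduces $v_0$ to $\nu_0x\partial_x-y\partial_y$ near a closed disc $D$. The successive terms in $t$ are removed by solving equations $[v_0,\psi]=\xi$ on $D$, where $\xi$ and $\psi$ are $O(2)$. There is no resonance, so Borel's lemma reduces us to the case where $\xi$ is flat at $0$. Extend $\xi$ with compact support. By a partition of unity in the polar angle, write $\xi=\xi_1+\xi_2$, with $\xi_1$ flat along $x=0$ and $\xi_2$ flat along $y=0$. If $\varphi_\tau$ is the linear flow of $v_0$, the integrals
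$$\psi=\int_{-\infty}^0\varphi_\tau^*\xi_1\,d\tau-\int_0^\infty\varphi_\tau^*\xi_2\,d\tau$$
converge with all their derivatives on compact sets. They give a solution on the whole of $D$, flat at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deformation}]
{\sl The formal deformation.} Let $\chi(z)$ be a smooth function with values in $[0,1]$, equal to $0$ for $z\le1$ and to $1$ for $z\ge2$. On $D\times[0,3]$, with $D$ a small disc, put
$$G_t(x,y,z)=(1-\chi)\,(x,y)+\chi\,\Psi_t(x,y),\qquad
\tilde\Omega_t=\frac{G_t^*\eta_{\nu_0+t}}{1-\chi+\chi f_t}.$$
This formal family is integrable, since it is a multiple of a pull-back from the plane. It equals $\eta_{\nu_0+t}$ for $z\le1$, and $\eta^\sigma_{\nu_0+t}$ for $z\ge2$.

We contract the two ends of the cylinder. Let $\kappa(z)$ be smooth, positive on $(0,3)$, equal to $z$ for $z\le1$ and to $3-z$ for $z\ge2$. Put $B(x,y,z)=(\kappa x,\kappa y,z)$. Near $O=(0,0,0)$, the form $\kappa^5B_*\tilde\Omega_t$ is the homogeneous polynomial form associated with $\eta_{\nu_0+t}$. Near $O'=(0,0,3)$ it is, up to sign, the image of that form under an affine map. So it extends to a neighborhood of the segment $[O,O']$. We multiply it by a cut-off function equal to 1 near the segment. The result is a formal family $\sum t^j\omega^{(j)}$ of integrable 1-forms with compact support.

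{\sl The obstruction.} Suppose that $\omega_t=\omega^{(0)}+t\omega^{(1)}+O(t^2)$ is a smooth family of integrable 1-forms. Apply Lemma \ref{stable} at $O$ and at $O'$. After a change of coordinates of the form $\mathrm{id}+O(t^2)$, the 3-jets of $\omega_t$ at these two points vanish, and its parts of degree 4 belong to $\mathcal H$. Then $\tilde\omega_t=\kappa^{-5}B^*\omega_t$ is a smooth family on $D\times[0,3]$, if $D$ is small enough.

Let $\eta_{t,z}$ be the restriction of $\tilde\omega_t$ to the disc of height $z$. The forms $\eta_{t,0}$ and $\eta_{t,3}^\sigma$ belong to $\mathcal H$, and
\begin{equation}\label{ends}
\eta_{t,0}=\eta_{\nu_0+t}+O(t^2),\qquad \eta_{t,3}^\sigma=\eta_{\nu_0+t}+O(t^2).
\end{equation}
For $t=0$, all the $\eta_{0,z}$ have linear part $y\,dx+\nu_0x\,dy$. So for small $t$ each $\eta_{t,z}$ has a unique saddle near $0$, which depends continuously on $z$. Since $\nu_0\ne1$, the form $d\eta_{t,z}$ does not vanish there.

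We can therefore use Kupka's argument. Near the curve of saddles there is a unique vector field $Z$ with $Z(z)=1$ and $i_Zd\tilde\omega_t=0$. Integrability gives $i_Z\tilde\omega_t=0$, hence $L_Z\tilde\omega_t=0$. So the flow of $Z$ identifies the germs of all the forms $\eta_{t,z}$ at their saddles. In particular their ratio $\nu(t)$ does not depend on $z$, and $\nu(t)=\nu_0+t+O(t^2)$ by (\ref{ends}).

Take $p/q$ far enough in the sequence (\ref{liouville}), and let $t$ be the small solution of $\nu(t)=p/q$. By (\ref{ends}), both $\eta_{t,0}$ and $\eta_{t,3}^\sigma$ are at distance $O((p/q-\nu_0)^2)$ from $\eta_{p/q}$, hence within distance $\delta_{p/q}$. By $(*)$, the numbers $\ell(\eta_{t,0})$ and $\ell(\eta^\sigma_{t,3})$ are non-zero and have the same sign. As $q$ is odd, $\ell(\eta_{t,0})$ and $\ell(\eta_{t,3})$ have opposite signs. But $z\mapsto\ell(\eta_{t,z})$ is continuous, and by Lemma \ref{resonance} it vanishes either everywhere or nowhere. This contradiction ends the proof.
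\end{proof}

\begin{remark}
The first order deformation $P_1$ extends to all orders. So the obstruction in Theorem \ref{deformation} is not detected by Poisson cohomology or by any of its Massey products.
\end{remark}

\noindent{\bf Conjecture.} By Theorem \ref{DZ}, question (A) has a positive answer for integrable 1-forms with a non-zero 1-jet. The example of Theorem \ref{jets} has a non-zero 4-jet. We conjecture that the answer is still positive for forms with a non-zero 2-jet. We also ask whether every formal integrable 1-form on $\R^n$ is the Taylor series of a smooth one; this is the only case of (B) which remains open.

\end{document}
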